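\documentclass[11pt]{amsart}

\usepackage{amsmath, amsthm, amsfonts, amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\co}{\colon\thinspace}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\const}{const}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Vertex separators and simplicial norms of hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Alpert's theorem that, under an upper bound on the volumes of unit balls in the universal cover, the area of a hypersurface controls the Gromov simplicial norm of its homology class.  We replace the manifold by the graph of a fine net.  One counting lemma about smallest vertex separators then does the work of both the macroscopic stability inequality and Guth's volume theorem.
\end{abstract}

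\maketitle

\section{Introduction}

We give a new proof of the following theorem of Alpert.

\begin{theorem}\label{main-thm}
Suppose that $M$ is a closed $n$--dimensional Riemannian manifold with residually finite fundamental group, and that no unit ball in its universal cover has volume greater than $V_0$.  If $i \co \Sigma \hookrightarrow M$ is a smooth, closed, oriented, $2$--sided embedded hypersurface, then the class $i_*[\Sigma] \in H_{n-1}(M; \mathbb{R})$ satisfies
\[\Vert i_*[\Sigma]\Vert_{\Delta} \leq \const(n) \cdot V_0 \cdot \Area \Sigma.\]
\end{theorem}

This is Theorem~1 of~\cite{Alpert17}, where the dependence on $V_0$ is left unspecified.  The orientation of $\Sigma$ serves to define the class $[\Sigma]$, and $M$ need not be orientable.  The bound on unit balls is a large-scale substitute for a lower bound on scalar curvature, so the theorem is a counterpart of the area estimates for stable minimal hypersurfaces.

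The original proof has two parts.  First, $\Sigma$ is replaced by an almost-minimizing hypersurface, and a sheet-by-sheet surgery, extending the stability lemma of Guth~\cite{Guth10} to $\mathbb{Z}$--coefficients, bounds the areas of its intrinsic balls.  Second, a version~\cite{AF17} of Guth's difficult volume theorem~\cite{Guth11} is applied to that hypersurface.  The shortest proof of the volume theorem that we know is the later one of Alpert~\cite{Alpert25}, based on Papasoglu's method of minimal separating sets~\cite{Papasoglu20}.  It uses nested almost-minimizing polyhedra, the coarea inequality for smoothed distance functions, triangulations of stratified spaces, and Gromov's amenable reduction lemma.  For the fundamental class, residual finiteness can be removed~\cite{BS21, Alpert25}, and Zhang~\cite{Zhang26} has obtained a bound polynomial in the logarithm of the ball volume.  We do not pursue those refinements.

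Our proof treats the two parts together, and in a graph.  In an infinite cyclic cover, $\Sigma$ is the boundary of a region, so there are no sheets to keep track of.  On a fine net in this cover we minimize the sizes of $n$ nested finite sets of vertices.  The minima are attained, and the coarea inequality becomes the statement that a ball is the disjoint union of its spheres.  We return to the manifold through a single integral, and the mesh of the net cancels from the final estimate.  No hypersurface is ever deformed, and no transversality or stratification is needed.

Several of the ideas come from earlier work.  Papasoglu's method was adapted to sets of vertices by Avvakumov, Balitskiy, Hubard, and Karasev~\cite{ABHK21} and by Papasoglu~\cite{Papasoglu23}; the former paper also uses a smallest set separating the ends of an infinite cyclic cover.  Bounding the simplicial norm by the size of the last separator, and estimating that size by packing balls, is the strategy of~\cite{Alpert25}.  Our integral estimate is a form of Gromov's smoothing technique~\cite{Gromov82}.  What we add is the passage to a net and back, which lets these ideas prove the Riemannian theorem by counting.

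The \textbf{\textit{simplicial norm}} $\Vert h \Vert_{\Delta}$ of a real homology class $h$ is the infimum of $\sum \vert r_j \vert$ over the singular cycles $\sum r_j \sigma_j$ in that class.  It is a semi-norm, and continuous maps do not increase it.  The only deeper fact we use about it is Gromov's Mapping Theorem (\cite[Section~3.1]{Gromov82}, or~\cite{Ivanov87}), which is also used in the proofs above: for a connected manifold $X$, the classifying map $X \rightarrow K(\pi_1(X), 1)$ preserves the simplicial norm of every class.

Section~\ref{section-main} contains the counting argument (Lemma~\ref{graph-lemma}), the integral estimate (Lemma~\ref{nerve-lemma}), and the proof of Theorem~\ref{main-thm}.  In Section~\ref{section-positive} we observe that the same proof makes the simplicial norm vanish when $V_0$ is small.

\section{Separator lemma and the area bound}\label{section-main}

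We begin with graphs.  Distances are measured by counting edges in the whole graph, and a ball of radius $r$ is the set of vertices at distance at most $r$ from a given vertex.  The \textbf{\textit{components}} of a set of vertices are those of the subgraph it induces.  The \textbf{\textit{boundary}} $\partial E$ of a set $E$ of vertices consists of both endpoints of every edge that has exactly one endpoint in $E$.

\begin{lemma}[Separator lemma]\label{graph-lemma}
Let $n$ and $R$ be positive integers, and let $G$ be a graph in which every ball of radius $3nR$ has at most $b$ vertices.  Let $E_0$ be a set of vertices with finite boundary.  Then there are a set $E$, differing from $E_0$ in finitely many vertices, and sets
\[\partial E = Z_1 \supseteq Z_2 \supseteq \cdots \supseteq Z_n,\]
such that each component of each \textbf{layer} $Z_j \setminus Z_{j+1}$, $1 \leq j < n$, lies in a ball of radius $3nR$, and
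\[\vert Z_n \vert \leq 2b \cdot R^{1-2n} \cdot \vert \partial E_0 \vert.\]
\end{lemma}

\begin{proof}
Among the sets differing from $E_0$ in finitely many vertices, choose $E$ with $\vert \partial E \vert$ least, and put $Z_1 = \partial E$.  Given $Z_j$, choose a smallest $Z_{j+1} \subseteq Z_j$ for which each component of $Z_j \setminus Z_{j+1}$ lies in a ball of radius $3nR$.  (The set $Z_j$ itself is a candidate.)

Fix a vertex $p$, and write $B_r$ and $S_r$ for the ball and the sphere of radius $r$ around $p$.  For integers $1 \leq r \leq 3nR$ and $1 \leq j < n$ we claim that
\begin{equation}\label{eq-sphere}
\vert Z_1 \cap B_r \vert \leq \vert S_{r-1} \vert + \vert S_r \vert
\qquad \text{and} \qquad
\vert Z_{j+1} \cap B_r \vert \leq \vert Z_j \cap S_r \vert.
\end{equation}
For the first inequality, compare $E$ with $E \cup B_{r-1}$, whose boundary is contained in $(Z_1 \setminus B_r) \cup S_{r-1} \cup S_r$.  For the second, compare $Z_{j+1}$ with
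\[Z' = (Z_{j+1} \setminus B_r) \cup (Z_j \cap S_r).\]
A component of $Z_j \setminus Z'$ misses $S_r$, so it is either contained in $B_r$ or disjoint from $B_r$, and in the latter case it lies in a component of $Z_j \setminus Z_{j+1}$.  Thus $Z'$ is a candidate, and $\vert Z_{j+1} \vert \leq \vert Z' \vert$ is the required inequality.

Summing~\eqref{eq-sphere} over $r = s+1, \ldots, s+R$, where $0 \leq s \leq (3n-1)R$, gives
\[R \vert Z_1 \cap B_s \vert \leq 2 \vert B_{s+R} \vert
\qquad \text{and} \qquad
R \vert Z_{j+1} \cap B_s \vert \leq \vert Z_j \cap B_{s+R} \vert.\]
We chain these inequalities twice, starting from $s = 0$ and from $s = 2nR$.  For $p \in Z_n$ the results are
\begin{equation}\label{eq-chain}
R^{n-1} \leq \vert Z_1 \cap B_{nR} \vert
\qquad \text{and} \qquad
R^n \vert Z_n \cap B_{2nR} \vert \leq 2 \vert B_{3nR} \vert \leq 2b.
\end{equation}

Now take a maximal set $P \subseteq Z_n$ with pairwise distances greater than $2nR$.  The balls of radius $nR$ around the points of $P$ are disjoint, so $\vert P \vert \cdot R^{n-1} \leq \vert Z_1 \vert \leq \vert \partial E_0 \vert$.  The balls of radius $2nR$ around them cover $Z_n$, so $\vert Z_n \vert \leq \vert P \vert \cdot 2bR^{-n}$.  The lemma follows.
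\end{proof}

The next lemma converts a partition of unity into a bound on the simplicial norm.  The important feature is that only tuples of distinct indices contribute.

\begin{lemma}[Integral estimate]\label{nerve-lemma}
Let $X$ be a complete, connected, oriented Riemannian $n$--manifold in which all loops of length at most $4$ are null-homotopic.  Let $\Omega \subset X$ be a region bounded by a smooth closed hypersurface, and let $\chi$ be a smooth function that equals the indicator function of $\Omega$ outside a compact set.  Let $\{\psi_a\}$ be a smooth, locally finite partition of unity on $X$, with each $\psi_a$ supported in an open unit ball $B(x_a, 1)$.  Then $h = [\partial \Omega] \in H_{n-1}(X; \mathbb{R})$ satisfies
\begin{equation}\label{eq-integral}
\Vert h \Vert_{\Delta} \leq \int_X \ \sum_{a_1, \ldots, a_n \text{ distinct}} \psi_{a_1} \, \vert d\chi \wedge d\psi_{a_2} \wedge \cdots \wedge d\psi_{a_n} \vert.
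\end{equation}
\end{lemma}

\begin{proof}
Let $N$ be the nerve of the supports of the $\psi_a$, and let $\psi \co X \rightarrow N$ be the map with barycentric coordinates $\psi_a$.  Near each point it is a smooth map into a single simplex.

First we show that $\Vert h \Vert_{\Delta} \leq \Vert \psi_* h \Vert_{\Delta}$.  Each nontrivial element of $\Gamma = \pi_1(X)$ moves every point of the universal cover $\widetilde{X}$ by more than $4$.  So a choice of lift $\widetilde{x}_a$ of $x_a$ trivializes $\widetilde{X}$ over $B(x_a, 1)$, and the transition functions are constants: $\gamma_{ab}$ is the unique $\gamma \in \Gamma$ with $\dist(\widetilde{x}_a, \gamma \widetilde{x}_b) < 2$.  The same transition functions, on the open stars of the vertices, define a principal $\Gamma$--bundle over $N$ whose pullback by $\psi$ is $\widetilde{X}$.  Hence the classifying map $X \rightarrow K(\Gamma, 1)$ factors through $\psi$ up to homotopy, and the Mapping Theorem gives the inequality.

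Next we write down a cycle representing $\psi_* h$.  A real simplicial $(n-1)$--cocycle $c$ on $N$ is represented by its Whitney form~\cite[Chapter~IV, Section~27]{Whitney57}, given in barycentric coordinates by
\[\sum_{a_1, \ldots, a_n \text{ distinct}} c(a_1, \ldots, a_n) \, t_{a_1} \, dt_{a_2} \wedge \cdots \wedge dt_{a_n}.\]
(This form is closed because $\delta c = 0$, $\sum t_a = 1$, and $\sum dt_a = 0$.  Its integral over an $(n-1)$--simplex $\sigma$ is $c(\sigma)$, since each of the $n!$ orderings contributes $c(\sigma)/n!$.)  Let $\omega$ be its pullback by $\psi$.  Applying Stokes' theorem to $(\chi - 1)\omega$ on $\Omega$ and to $\chi\omega$ on the complement, we get
\[\langle c, \psi_* h \rangle = \int_{\partial \Omega} \omega = -\int_X d\chi \wedge \omega = c(z),\]
where
\[z = -\sum_{a_1, \ldots, a_n \text{ distinct}} \left( \int_X \psi_{a_1} \, d\chi \wedge d\psi_{a_2} \wedge \cdots \wedge d\psi_{a_n} \right) [a_1, \ldots, a_n].\]
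This is a finite simplicial chain in $N$, because $d\chi$ has compact support.  Letting $c$ range over coboundaries shows that $z$ is a cycle, and letting $c$ range over all cocycles then shows that $[z] = \psi_* h$.  So $\Vert \psi_* h \Vert_{\Delta}$ is at most the sum of the absolute values of the coefficients of $z$, which gives~\eqref{eq-integral}.
\end{proof}

To prove the theorem, we choose the functions in Lemma~\ref{nerve-lemma} so that the integrand vanishes except near the set $Z_n$ of Lemma~\ref{graph-lemma}.  We write $A \lesssim B$ to mean $A \leq \const(n) \cdot B$.

\begin{proof}[Proof of Theorem~\ref{main-thm}]
\emph{Covers.}  We may take $M$ connected.  Only finitely many conjugacy classes in $\pi_1(M)$ are represented by loops of length at most $4$.  By residual finiteness, some normal subgroup of finite index $k$ avoids the nontrivial ones, and we may intersect with the orientation subgroup beforehand so that the corresponding $k$--sheeted cover is orientable.  The components of the preimage of $\Sigma$ in this cover have total area $k \cdot \Area \Sigma$, and the sum of their classes projects to $k \cdot i_*[\Sigma]$.  By the triangle inequality it suffices to prove the theorem for each of these components.  So we may assume that $M$ is oriented, that its loops of length at most $4$ are null-homotopic, and that $\Sigma$ is connected.

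If $\Sigma$ separates $M$, then $i_*[\Sigma] = 0$.  Otherwise, cut $M$ open along $\Sigma$ and glue copies of the result end to end, indexed by $\mathbb{Z}$, to form a connected cover $X$ of $M$.  Let $\Omega$ be the union of the copies with negative index.  Then $\partial \Omega$ is an isometric copy of $\Sigma$, and its class $h$ projects to $\pm i_*[\Sigma]$.  It therefore suffices to show that $\Vert h \Vert_{\Delta} \lesssim V_0 \cdot \Area \Sigma$.  Loops of length at most $4$ in $X$ are null-homotopic.  Unit balls in $X$ are images of unit balls in the universal cover, so they have volume at most $V_0$.

\smallskip
\emph{The net.}  Let $R$ be a large integer and put $\varepsilon = 1/(14nR)$.  Because $X$ covers a closed manifold, we can take $R$ so large that $2\varepsilon$ is less than the injectivity radius of $X$, that balls of radius at most $3\varepsilon$ have their Euclidean volume up to a factor of $2$, and that the $5\varepsilon$--neighborhood of $\partial \Omega$ has volume at most $11\varepsilon \cdot \Area \Sigma$.

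Let $V \subset X$ be a maximal set with pairwise distances at least $\varepsilon$.  The balls $B(v, \varepsilon)$ for $v \in V$ cover $X$, and the balls $B(v, \varepsilon/2)$ are disjoint and have volume $\gtrsim \varepsilon^n$.  In particular, for every $x \in X$ the set
\[Q(x) = \{v \in V : \dist(v, x) < 2\varepsilon\}\]
has $\lesssim 1$ elements.  Fix a smooth cutoff $\beta \geq 0$ equal to $1$ on $[0, 1]$ and to $0$ on $[\frac{3}{2}, \infty)$, and divide the functions $\beta(\dist(v, \cdot)/\varepsilon)$ by their sum, which is at least $1$.  This gives a smooth partition of unity $\{\varphi_v\}_{v \in V}$, with $\varphi_v$ supported in $B(v, 2\varepsilon)$ and
\begin{equation}\label{eq-gradient}
\sum_{v \in V} \vert d\varphi_v \vert \lesssim \varepsilon^{-1}.
\end{equation}

Let $G$ be the graph on $V$ in which distinct points are adjacent when their distance is less than $4\varepsilon$.  Each $Q(x)$ is a clique.  Since $(12nR + 2)\varepsilon \leq 1$, the $2\varepsilon$--neighborhood in $X$ of any $G$--ball of radius $3nR$ lies in an open unit ball of $X$.  Comparing volumes, the largest number $b$ of vertices in such a $G$--ball satisfies $b \lesssim V_0 \, \varepsilon^{-n}$.  Let $E_0 = V \cap \Omega$.  Every vertex of $\partial E_0$ is within $4\varepsilon$ of $\partial \Omega$, so comparing volumes again gives $\vert \partial E_0 \vert \lesssim \varepsilon^{1-n} \Area \Sigma$.  Lemma~\ref{graph-lemma} now provides sets $E$ and $\partial E = Z_1 \supseteq \cdots \supseteq Z_n$ with
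\begin{equation}\label{eq-count}
\vert Z_n \vert \lesssim (\varepsilon R)^{1-2n} \cdot V_0 \cdot \Area \Sigma = (14n)^{2n-1} \cdot V_0 \cdot \Area \Sigma.
\end{equation}

\smallskip
\emph{The integral.}  Partition $V$ into \textbf{\textit{pieces}}: each component of each of the $n-1$ layers is a piece, and each remaining vertex is a piece by itself.  For each piece $a$ put $\psi_a = \sum_{v \in a} \varphi_v$, and put $\chi = \sum_{v \in E} \varphi_v$.  Every piece lies in a $G$--ball of radius $3nR$, so $\psi_a$ is supported in an open unit ball.  The function $\chi$ equals the indicator function of $\Omega$ outside the $2\varepsilon$--neighborhood of $\partial \Omega$ and of the finite set where $E$ differs from $E_0$.  Thus Lemma~\ref{nerve-lemma} applies, and by~\eqref{eq-gradient} its integrand is at most $(\sum_v \vert d\varphi_v \vert)^n \lesssim \varepsilon^{-n}$.

Suppose that the integrand is nonzero at $x$.  Since $d\chi \neq 0$ at $x$, the clique $Q(x)$ meets both $E$ and its complement, and so $Q(x) \subseteq \partial E = Z_1$.  Since the indices $a_1, \ldots, a_n$ are distinct, $Q(x)$ meets at least $n$ pieces.  But a clique meets at most one component of each of the $n-1$ layers.  Hence $Q(x)$ contains a vertex of $Z_n$.

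The integrand therefore vanishes outside $\vert Z_n \vert$ balls of radius $2\varepsilon$, each of volume $\lesssim \varepsilon^n$.  Together with~\eqref{eq-count}, this gives
\[\Vert h \Vert_{\Delta} \lesssim \vert Z_n \vert \lesssim V_0 \cdot \Area \Sigma. \qedhere\]
\end{proof}

\section{Very positive curvature}\label{section-positive}

A small value of $V_0$ plays the role of a large positive lower bound on scalar curvature.  Examples in~\cite{Alpert17} show that minimizing hypersurfaces can still have arbitrarily large area in this case.  Their simplicial norms are nevertheless zero, as in the corresponding statement for the fundamental class~\cite{Guth11, Alpert25}.

\begin{proposition}\label{vanishing}
For each $n$ there is a number $\delta(n) > 0$ such that, in the setting of Theorem~\ref{main-thm}, if $V_0 \leq \delta(n)$ then $\Vert i_*[\Sigma] \Vert_{\Delta} = 0$.
\end{proposition}

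\begin{proof}
In the proof of Theorem~\ref{main-thm} we have $b \lesssim V_0 \, \varepsilon^{-n} = (14n)^n V_0 R^n$, so a suitable $\delta(n)$ guarantees $2b < R^n$.  No vertex $p \in Z_n$ can then satisfy the second inequality in~\eqref{eq-chain}.  Thus $Z_n$ is empty, and $\Vert h \Vert_{\Delta} \lesssim \vert Z_n \vert = 0$.
\end{proof}

\end{document}
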